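\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Etop}{E_{\mathrm{top}}}

\begin{document}

\title[A short proof of the index bounded spectral sequence]{A short proof of the spectral sequence for index bounded relative symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Sun relates the classical and the relative symplectic cohomology of an index bounded Liouville domain in a Calabi-Yau manifold by a spectral sequence. We give a short proof, based on one sequence of Hamiltonians and one energy identity. The passage from truncated to completed coefficients reduces to finite-dimensional linear algebra.
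\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Liouville domain $D$ in a closed symplectic manifold $(M,\omega)$ has two symplectic cohomologies. The classical one, $SH(D)$, counts Floer cylinders in the completion of $D$. The relative one, $SH_M(D)$, was defined by Varolgunes \cite{Var} and counts Floer cylinders in $M$. A comparison has to deal with two differences: the Hamiltonians on $M$ have additional \textit{upper} orbits, and cylinders between the remaining \textit{lower} orbits may travel far from $D$.

McLean \cite{M} used an index bounded condition to control the upper orbits. With this condition Sun \cite{S} constructed a spectral sequence from the classical theory to the relative one. For aspherical $M$ and incompressible boundary, Dickstein-Ganor-Polterovich-Zapolsky \cite{DGPZ} proved that the two agree over the Novikov field. Related spectral sequences were built by Borman-Sheridan-Varolgunes \cite{BSV} for divisor complements, and by Groman \cite{G} for general Liouville domains, where convergence can fail. The purpose of this article is to give a simpler proof of Sun's theorem.

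We first fix the terminology. We call $M$ \textit{Calabi-Yau} if $c_1(TM)=0$. Let $\theta$ be the Liouville form on $D$, so that $d\theta=\omega|_D$, and put $\alpha=\theta|_{\partial D}$. The boundary is \textit{index bounded} if $\alpha$ is non-degenerate, its closed Reeb orbits are contractible in $M$, and those of any given Conley-Zehnder index have bounded periods. The formula
$$
[\tilde\omega](w)=\int w^*\omega-\int_{\partial w}\theta
$$
defines a class $[\tilde\omega]\in H^2(M,D;\mathbb{R})$, which is the class of the auxiliary form in \cite{S}. Let $\Pi\subset\mathbb{R}$ be the subgroup generated by its values on disks with boundary in $D$. The coefficient rings $\Lambda,\Lambda_0,\Lambda_E$ and the cohomology groups below are defined in Section \ref{sec:back}.

\begin{theorem}\label{main}
Let $D$ be a Liouville domain with index bounded boundary in a closed Calabi-Yau manifold $(M,\omega)$. The truncated invariants $SH_M(D;\Lambda_E)$, $E>0$, have the following properties.
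\begin{enumerate}
\item If $[\tilde\omega]$ is integral, or more generally if $\Pi\subset\mathbb{Z}$, then there is a spectral sequence converging to $SH_M(D;\Lambda_E)$ with first page
$$
\bigoplus_{p+q=k}\cE_1^{p,q}\cong SH^k(D;\Lambda_E).
$$
\item If $[\tilde\omega]$ vanishes on $H_2(M,D)$, or more generally if $\Pi=0$, then it degenerates at the first page and $SH_M(D;\Lambda_E)\cong SH(D;\Lambda_E)$ as $\Lambda_E$-modules.
\item For any sequence $E_1<E_2<\cdots$ tending to infinity, the natural map
$$
SH^k_M(D)\longrightarrow\varprojlim_j SH^k_M(D;\Lambda_{E_j})
$$
is an isomorphism. In particular it is one after tensoring with $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{S}, where integrality is assumed throughout and (3) is stated over $\Lambda$. The truncated groups in \cite{S} are built from Hamiltonians that equal a fixed negative function on $D$. We use the standard normalization, in which they tend to zero on $D$, so no auxiliary function enters. That (3) holds over $\Lambda_0$ was observed by Groman-Varolgunes \cite{GV}.
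\end{remark}

Here is the idea. Give the monomial $T^\lambda\gamma$ the weight $\lambda-\cA(\gamma)$, where $\cA$ is the action. An energy identity shows that differentials and continuation maps never decrease the weight. Modulo $T^E$ and in a fixed degree, the weights of all upper monomials tend to $-\infty$ as the Hamiltonians grow. Hence \textit{every chain is eventually carried into the span of the lower orbits}. All three statements follow from this. For (1) and (2), the weight-preserving cylinders between lower orbits are exactly the classical ones. For (3), the number of lower orbits in each degree is bounded, so the completed direct limit has finite rank in each degree.

The ingredients have the following sources. The $S$-shape Hamiltonians, the cut-off two-form and the weight are those of \cite{S}, which builds on \cite{M}. That index boundedness forces upper orbits to have large action is used in \cite{M,S,DGPZ}. The energy identity is a smoothed form of the integrated maximum principle of Abouzaid-Seidel \cite{AS}, versions of which play a similar role in \cite{BSV,S,G}. The last step of (3) is the finite-dimensional case of the torsion argument in \cite{GV}.

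Our contribution is to let the filtration itself remove the upper orbits, at chain level and in the direct limit, and to deduce (3) from a rank bound. Several steps of \cite{S} then become unnecessary:
\begin{itemize}
\item the comparison with a lower semi-continuous Hamiltonian, and the choice of Hamiltonians depending on $E$ and on the degree;
\item the Hofer norm estimate, the separate estimates for lower-to-upper and iterated upper-to-upper cylinders, and the quasi-isomorphism of telescopes;
\item the inversion of continuation matrices and the finite torsion criterion.
\end{itemize}
We also do not need the energy quantization or the homological perturbation theory of \cite{G}. The proof uses only the standard facts listed in Section \ref{sec:back}.

In Section \ref{sec:est} we choose the Floer data and prove two lemmas about them. Theorem \ref{main} is proved in Section \ref{sec:ss}. Section \ref{sec:ex} comments on its hypotheses.

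\section{Background}\label{sec:back}

The Novikov field $\Lambda$ consists of the series $\sum a_jT^{\lambda_j}$ with $a_j\in\mathbb{C}$ and real exponents $\lambda_j\to+\infty$. It is complete for the absolute value $\abs{a}=e^{-v(a)}$, where $v(a)$ is the least exponent in $a$. We put $\Lambda_0=\{v\geq0\}$ and $\Lambda_E=\Lambda_0/T^E\Lambda_0$. The elements $T^\lambda$ with $0\leq\lambda<E$ form a $\mathbb{C}$-basis of $\Lambda_E$.

\subsection{Three algebraic facts}
\begin{enumerate}[label=(A\arabic*)]
\item A cochain complex with a decreasing filtration that is finite in each degree has a spectral sequence with $\cE_1^{p,q}=H^{p+q}(F^p/F^{p+1})$, converging to its cohomology \cite[Theorem 5.5.1]{W}.
\item For a tower of cochain complexes $A_j$ with surjective maps, the sequence
$$
0\to\varprojlim\nolimits^1H^{k-1}(A_j)\to H^k(\varprojlim A_j)\to\varprojlim H^k(A_j)\to0
$$
is exact. The left term vanishes if, for every $j$, the image of $H^{k-1}(A_{j'})$ in $H^{k-1}(A_j)$ is the same for all large $j'$ \cite[3.5.7 and 3.5.8]{W}.
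\item All norms on a finite-dimensional $\Lambda$-vector space are equivalent, so linear maps between such normed spaces are bounded \cite[XII, Proposition 2.2]{L}.
\end{enumerate}

\subsection{Hamiltonian Floer theory}
We use Floer theory on Calabi-Yau manifolds as in \cite{HS,FHS}, with the convention $\omega(X_H,\cdot)=dH$. Let $\dim M=2n$. For a non-degenerate $H:S^1\times M\to\mathbb{R}$, the complex $CF(H)$ is the free $\Lambda_0$-module on the contractible one-periodic orbits, graded by $n+CZ$. A \textit{Floer cylinder} is a solution $u:\mathbb{R}\times S^1\to M$ of
$$
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0
$$
that converges to orbits $\gamma_\pm$ of $H_\pm$ as $s\to\pm\infty$. The data are independent of $s$ for the differential, and satisfy $\partial_sH\geq0$ for a continuation map. In both cases a rigid cylinder contributes $\pm T^{\Etop(u)}\gamma_+$ to the image of $\gamma_-$, where
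$$
\Etop(u)=\int u^*\omega+\int_{\gamma_+}H_+\,dt-\int_{\gamma_-}H_-\,dt\geq0.
$$

The form $\theta$ extends over a collar of $\partial D=\{r=1\}$ as $r\alpha$. There $X_{h(r)}=-h'(r)R$, where $R$ is the Reeb field. We call $J$ \textit{cylindrical} if it is invariant under the Liouville flow, sends $r\partial_r$ to $R$, and restricts to a $d\alpha$-compatible complex structure on $\ker\alpha$. A Reeb orbit $\zeta$ of period $h'(\rho)$ gives a circle of one-periodic orbits of $h(r)$ in $\{r=\rho\}$, on which
$$
\int_\gamma\theta+\int_\gamma H\,dt=h(\rho)-\rho h'(\rho).
$$
We split these circles in the usual way; see \cite[Lemma 2.1 and Proposition 2.2]{CFHW}, and \cite[Lemma 5.25]{M} for the comparison of indices.

\begin{proposition}\label{split}
Suppose that $\zeta$ is non-degenerate and $h''(\rho)\neq0$. Then an arbitrarily small time-dependent perturbation, supported arbitrarily near the circle, replaces it by two non-degenerate orbits. On these, $\int\theta+\int H\,dt$ is arbitrarily close to $h(\rho)-\rho h'(\rho)$. The absolute values of their degrees differ from $\abs{CZ(\zeta)}$ by at most a constant depending only on $n$.
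\end{proposition}

\subsection{Relative and classical symplectic cohomology}
\textit{Acceleration data} for $D$ consist of non-degenerate Hamiltonians $H_1<H_2<\cdots$ that tend to $0$ on $D$ and to $+\infty$ elsewhere, together with regular almost complex structures and regular monotone homotopies. Taking limits in each degree, we put
$$
C=\varinjlim_i CF(H_i),\qquad \widehat C=\varprojlim_E C/T^EC,
$$
and define
$$
SH_M(D;\Lambda_E)=H(C/T^EC),\qquad SH_M(D)=H(\widehat C).
$$
These groups do not depend on the data \cite{Var,GV}. The definition in \cite{Var} uses the telescope in place of $C$, with the same result. Indeed, the map from the telescope to the direct limit is a quasi-isomorphism modulo each $T^E$, and hence after completion by (A2).

Let $\widehat D=D\cup([1,\infty)\times\partial D)$. The classical symplectic cohomology is
$$
SH(D;\Lambda_E)=H\big(\varinjlim_i CF(K_i)\otimes_{\Lambda_0}\Lambda_E\big),
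$$
where the $K_i$ are acceleration data for $D$ in $\widehat D$, affine in $r$ and with cylindrical $J$ at infinity. As in \cite{S}, cylinders are again weighted by $T^{\Etop}$. All orbits are included, whether or not they are contractible in $D$. They are graded by a trivialization of the canonical bundle restricted from $M$.

\section{Action and energy estimates}\label{sec:est}

\subsection{Hamiltonians with two necks}
Choose $1<r_1<r_2<r_3<r_4$ within the range of the collar. Extend $r$ to a Morse function on $M$, with $r<1$ in the interior of $D$ and $r>r_4$ outside $D\cup([1,r_4]\times\partial D)$. We call $\{r_1\leq r\leq r_2\}$ the \textit{inner neck} and $\{r_3\leq r\leq r_4\}$ the \textit{outer neck}.

Fix $0<\delta<r_1-1$ so small that, for $0<\delta'\leq\delta$, all one-periodic orbits of $\delta'r$ are constant and non-degenerate. Choose numbers $\delta>\delta_1>\delta_2>\cdots\to0$, and numbers $\delta<a_1<a_2<\cdots\to\infty$ that are not Reeb periods. Let $h_i:\mathbb{R}\to\mathbb{R}$ be a smooth function with $h_i(1)=-\delta_i$ and
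$$
h_i'=\begin{cases}\delta_i&\text{on }(-\infty,1],\\ a_i&\text{on }[1+\delta_i,r_2],\\ \delta-\delta_i&\text{on }[r_3,\infty),\end{cases}
\qquad
\begin{aligned}&h_i''>0\ \text{ on }(1,1+\delta_i),\\ &h_i''<0\ \text{ on }(r_2,r_3).\end{aligned}
$$
Let $H_i$ be obtained from $h_i(r)$ by Proposition \ref{split}. We take the perturbation to be supported away from $D$ and the necks, and to change both the function and the values of $\int\theta+\int H\,dt$ by less than $\delta_i$. All one-periodic orbits of $H_i$ are contractible in $M$, and none meets a neck. An orbit is \textit{lower} if it lies in $\{r<r_1\}$, and \textit{upper} otherwise.

Each $H_i$ is negative near $D$. Moreover $\min H_i\to0$, and $H_i\to\infty$ uniformly on compact subsets of $M-D$. So after passing to a subsequence we have $H_i<H_{i+1}$. On a neck $\{\rho_0\leq r\leq\rho_1\}$ the function $H_i$ is affine in $r$; let $b_i$ be its constant term. We may assume for both necks that
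\begin{equation}\label{strict}
H_i-b_i<H_{i+1}-b_{i+1}\quad\text{on }\{r\geq\rho_0\}.
\end{equation}
For the outer neck this holds because $H_i-b_i=(\delta-\delta_i)r$ on $\{r\geq r_3\}$. For the inner neck, convexity gives $b_i\leq-a_i$, so we can pass to a subsequence on which $b_i$ decreases.

Join $H_i$ to $H_{i+1}$ by $(1-\phi(s))H_i+\phi(s)H_{i+1}$, where $\phi$ increases from $0$ to $1$. Let all almost complex structures equal a fixed cylindrical one on the necks. Then the data of every differential and every continuation map satisfy, for both necks,
\begin{equation}\label{neck}
H=a(s)r+b(s)\ \text{ on the neck},\qquad \partial_s(H-b)\geq0\ \text{ on }\{r\geq\rho_0\}.
\end{equation}
The ends of a Floer cylinder avoid the necks, and by exactness no non-constant holomorphic sphere lies in a neck. Hence the usual transversality arguments \cite{FHS,HS} work with perturbations supported off the necks. Since $H_i<H_{i+1}$ and \eqref{strict} are strict, the perturbations can be chosen to preserve monotonicity and \eqref{neck}. We fix these acceleration data for the rest of the article.

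Restrict all the data to $\{r\leq r_2\}$ and extend them to $\widehat D$, by the same affine functions and the same cylindrical $J$ as on the inner neck. This gives Hamiltonians $K_i$ and monotone homotopies on $\widehat D$. The orbits of $K_i$ are the lower orbits of $H_i$.

\subsection{Actions of the orbits}
For an orbit $\gamma$ of $H_i$ in $\{r<r_3\}$ we set
$$
\cA(\gamma)=\int_\gamma\theta+\int_\gamma H_i\,dt.
$$
The other orbits are the critical points in $\{r>r_4\}$. For them we let $\cA(\gamma)$ be the constant term of $H_i$ on the outer neck, namely $h_i(r_3)-r_3h_i'(r_3)$.

\begin{lemma}\label{action}
For each $k$ there are constants $m_k$ and $c_k$, independent of $i$, such that $H_i$ has at most $m_k$ lower orbits of degree $k$, and its orbits of degree $k$ satisfy
$$
-c_k\leq\cA(\gamma)<0\ \text{ if $\gamma$ is lower},\qquad \cA(\gamma)\geq h_i(r_2)-c_k\ \text{ if $\gamma$ is upper}.
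$$
\end{lemma}

\begin{proof}
The Reeb orbits that give rise to orbits of degree $k$ have bounded index. By index boundedness their periods are at most some $P\geq\delta$, and by non-degeneracy there are finitely many of them. Each gives at most two lower orbits. The remaining lower orbits are the critical points of $r$ in $D$. This gives $m_k$.

The critical points in $D$ have action $\delta_i(r-2)$, which is negative and uniformly bounded. Every other orbit of degree $k$ has action within $\delta_i$ of $h_i(\rho)-\rho h_i'(\rho)$ for some $\rho$ with $h_i'(\rho)\leq P$. Here $1<\rho<r_1$ for a lower orbit, and $r_2<\rho\leq r_3$ for an upper orbit. As $h_i$ is increasing, both lower bounds follow. For a lower orbit, convexity also gives $h_i(\rho)-\rho h_i'(\rho)\leq h_i(1)-h_i'(\rho)<-\delta_i$, so its action is negative.
\end{proof}

\subsection{An energy identity}
For a Floer cylinder $u$ of our data, put
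$$
\Delta(u)=\Etop(u)-\cA(\gamma_+)+\cA(\gamma_-).
$$

\begin{lemma}\label{energy}
\leavevmode
\begin{enumerate}[(a)]
\item Every Floer cylinder in $M$ has $\Delta(u)\geq0$.
\item If both ends of $u$ are lower, then $\Delta(u)\in\Pi$, and $\Delta(u)=0$ if and only if $u$ lies in $\{r\leq r_1\}$.
\item Every Floer cylinder in $\widehat D$ lies in $\{r\leq r_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\{\rho_0\leq r\leq\rho_1\}$ be either neck. Choose a smooth non-decreasing function $\chi(r)$ that vanishes exactly for $r\leq\rho_0$ and equals $1$ for $r\geq\rho_1$. Put
$$
\tilde\theta=(1-\chi)\theta,\qquad\tilde\omega=\omega-d\tilde\theta,\qquad\tilde H=\chi\cdot(H-b).
$$
We claim that
\begin{equation}\label{pointwise}
\tilde\omega(X_H,\cdot)=d\tilde H,\qquad\tilde\omega(\xi,J\xi)\geq0,
\end{equation}
and that the inequality is strict for $\xi\neq0$ over $\{r>\rho_0\}$. Below $N$, both $\tilde\omega$ and $\tilde H$ vanish. Above $N$, they are $\omega$ and $H-b$. On $N$, with $f=r\chi(r)$, we have
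$$
\tilde\omega=f'\,dr\wedge\alpha+f\,d\alpha,\qquad X_H=-aR,\qquad\tilde H=af.
$$
The claim follows, since $J$ is cylindrical on $N$ and $f,f'>0$ for $r>\rho_0$.

Now substitute $\partial_tu=J\partial_su+X_H$ into $\tilde\omega(\partial_su,\partial_tu)$ and integrate. By \eqref{pointwise},
\begin{equation}\label{identity}
\int u^*\tilde\omega+\int_{\gamma_+}\tilde H_+\,dt-\int_{\gamma_-}\tilde H_-\,dt
=\iint\Big(\tilde\omega(\partial_su,J\partial_su)+(\partial_s\tilde H)(u)\Big)\,ds\,dt.
\end{equation}
Both terms of the integrand are non-negative, by \eqref{pointwise} and \eqref{neck}. By Stokes' formula, the left side equals
$$
\Etop(u)-\cA_N(\gamma_+)+\cA_N(\gamma_-),\quad\text{where}\quad\cA_N(\gamma)=\int_\gamma\tilde\theta+\int_\gamma(H-\tilde H)\,dt.
$$

(a) Take $N$ to be the outer neck. Then $\cA_N=\cA$ on all orbits, so the left side of \eqref{identity} is $\Delta(u)$.

(b) Here $\Delta(u)=\int u^*\omega-\int_{\gamma_+}\theta+\int_{\gamma_-}\theta$. Choose a disk $w$ in $M$ bounding $\gamma_-$. Then $\Delta(u)$ is the difference of the values of $\int\omega-\int_\partial\theta$ on the disks $w\#u$ and $w$. Pushing their boundaries along the collar into $D$ does not change these values, so $\Delta(u)\in\Pi$.

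If $u$ lies in $\{r\leq r_1\}$, then $\Delta(u)=0$ by Stokes' formula. Conversely, suppose that $\Delta(u)=0$ and take $N$ to be the inner neck. Since $\cA_N=\cA$ on lower orbits, \eqref{identity} shows that $\partial_su=0$ wherever $r(u)>r_1$. So for each $t$, the function $s\mapsto r(u(s,t))$ has zero derivative wherever it exceeds $r_1$. It is less than $r_1$ for $s\ll0$, hence it never exceeds $r_1$.

(c) In $\widehat D$, condition \eqref{neck} holds for the inner neck because $a(s)$ is non-decreasing, and $\Delta(u)=0$ by exactness. The preceding paragraph therefore applies.
\end{proof}

By (b) and (c), the Floer cylinders in $\widehat D$ are exactly the Floer cylinders in $M$ with lower ends and $\Delta=0$. Their linearized operators are the same, so they are regular and are counted with the same signs. In particular, the $K_i$ compute $SH(D;\Lambda_E)$.

\section{The spectral sequence and the inverse limit}\label{sec:ss}

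\subsection{A filtration on the direct limit}
Fix $E>0$, and write $\bar C_i=CF(H_i)\otimes_{\Lambda_0}\Lambda_E$ and $\bar C=\varinjlim\bar C_i=C/T^EC$. The monomials $T^\lambda\gamma$ with $0\leq\lambda<E$ form a $\mathbb{C}$-basis of $\bar C_i$. We give them the weight
$$
\sigma(T^\lambda\gamma)=\lambda-\cA(\gamma).
$$
A cylinder $u$ takes $T^\lambda\gamma_-$ to $\pm T^{\lambda+\Etop(u)}\gamma_+$, so it raises the weight by $\Delta(u)$. For $p\in\mathbb{Z}$, let $F^p\bar C_i$ be the span of the monomials with $\sigma\geq p$. By Lemma \ref{energy}(a), these are subcomplexes and are preserved by the continuation maps. Since direct limits are exact, the complexes $F^p\bar C=\varinjlim F^p\bar C_i$ filter $\bar C$.

Let $L_i^k\subset\bar C_i^k$ be the $\Lambda_E$-span of the lower orbits of degree $k$.

\begin{proposition}\label{lower}
Fix $k$. For all large $i$, the differential maps $L_i^k$ to $L_i^{k+1}$ and the continuation map sends $L_i^k$ to $L_{i+1}^k$. Moreover,
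$$
\bar C^k=F^0\bar C^k=\varinjlim_iL_i^k,\qquad F^p\bar C^k=0\ \text{ for }p\geq E+c_k.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{action}, lower monomials of degree $k$ have $0<\sigma<E+c_k$, while upper ones have $\sigma<E+c_k-h_i(r_2)$. Since $h_i(r_2)\to\infty$, for each $k$ and each $p\leq0$ we get
\begin{equation}\label{key}
F^p\bar C_i^k=L_i^k\quad\text{for all large }i.
\end{equation}
The case $p=0$ gives the first assertion, and also $F^0\bar C^k=\varinjlim L_i^k$. An element of $\bar C_j^k$ is a finite sum of monomials, so it lies in $F^p$ for some $p\leq0$. Its images under the continuation maps stay in $F^p$, and by \eqref{key} they eventually lie in $L_i^k$. Thus $\bar C^k=F^0\bar C^k$. Finally, for large $i$ no monomial of degree $k$ has $\sigma\geq E+c_k$.
\end{proof}

\subsection{The first page}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
Let $\bar B_i=CF(K_i)\otimes_{\Lambda_0}\Lambda_E$ and $\bar B=\varinjlim\bar B_i$, so that $H(\bar B)=SH(D;\Lambda_E)$. As modules, $\bar B_i^k=L_i^k$. By Proposition \ref{lower}, the complex $\bar C$ is the direct limit of these same modules, with differentials and continuation maps counting all cylinders between lower orbits. By Lemma \ref{energy}, we obtain $\bar B$ by counting only those with $\Delta=0$.

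These cylinders preserve the weight. Hence $\bar B$ is a direct sum of subcomplexes $\bar B(p)$, $p\in\mathbb{Z}$, where $\bar B(p)$ is the direct limit of the spans of the monomials with $p\leq\sigma<p+1$.

Suppose that $\Pi\subset\mathbb{Z}$. Then every other cylinder between lower orbits has $\Delta\geq1$, and so maps $F^p$ into $F^{p+1}$. Therefore
$$
F^p\bar C/F^{p+1}\bar C\cong\bar B(p)
$$
as complexes. The filtration is finite in each degree by Proposition \ref{lower}. So (A1) gives a spectral sequence converging to $H(\bar C)=SH_M(D;\Lambda_E)$, with
$$
\bigoplus_{p+q=k}\cE_1^{p,q}\cong\bigoplus_pH^k(\bar B(p))=SH^k(D;\Lambda_E).
$$

If $\Pi=0$, then every cylinder between lower orbits has $\Delta=0$. Hence $\bar C\cong\bar B$ as filtered complexes of $\Lambda_E$-modules. Since the subcomplexes $\bar B(p)$ split the filtration, the spectral sequence degenerates at the first page.
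\end{proof}

\begin{remark}
The first page also carries the module structure of $SH(D;\Lambda_E)$. When $\Pi\subset\mathbb{Z}$, the filtered complex $\bar C$ splits according to the value of $\sigma$ modulo $\mathbb{Z}$. So the $p$-th column of each page is a sum of pieces labelled by $\sigma\in[p,p+1)$. Multiplication by $T^\mu$ induces maps from the piece $\sigma$ to the piece $\sigma+\mu$, which commute with the differentials. For this action the isomorphism in (1) is $\Lambda_E$-linear.
\end{remark}

\subsection{The inverse limit}
The complex $C$ is torsion-free, being a direct limit of free modules. So the sequences
$$
0\to C/T^{E'}C\xrightarrow{\,T^E\,}C/T^{E+E'}C\to C/T^EC\to0
$$
are exact. Their transition maps in $E'$ are surjective, and the inverse limit is an exact sequence
$$
0\to\widehat C\xrightarrow{\,T^E\,}\widehat C\to C/T^EC\to0.
$$
Thus $\widehat C$ is torsion-free, $\widehat C/T^E\widehat C=C/T^EC$, and $\bigcap_ET^E\widehat C=0$. It follows that $\widehat C^k$ embeds in the $\Lambda$-vector space $V^k=\widehat C^k\otimes_{\Lambda_0}\Lambda$, and that
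$$
\norm{x}=\inf\{e^{-\lambda}\mid\lambda\in\mathbb{R},\ x\in T^\lambda\widehat C^k\}
$$
is a norm on $V^k$.

\begin{lemma}\label{rank}
We have $\dim_\Lambda V^k\leq m_k$.
\end{lemma}

\begin{proof}
Put $m=m_k$, and suppose that $x_0,\dots,x_m\in\widehat C^k$ are linearly independent. Let $E>0$. By Proposition \ref{lower}, their classes in $C^k/T^EC^k$ all come from a single $L_i^k$. By Lemma \ref{action}, this module is a quotient of $\Lambda_0^m$, so the classes lift to $m+1$ vectors in $\Lambda_0^m$. These vectors satisfy a linear relation, whose coefficients $z_j$ we scale so that $\max_j\abs{z_j}=1$. Then $\norm{\sum z_jx_j}\leq e^{-E}$. Since $E$ is arbitrary, the norms $\norm{\sum z_jx_j}$ and $\max_j\abs{z_j}$ on $\Lambda^{m+1}$ are not equivalent. This contradicts (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Choose a linear right inverse $g:dV^k\to V^k$ of the differential. By Lemma \ref{rank} and (A3), its operator norm is less than $e^\beta$ for some $\beta>0$.

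Let $E'\geq E+\beta$. A class in $SH^k_M(D;\Lambda_{E'})$ is represented by some $x\in\widehat C^k$ with $dx\in T^{E'}\widehat C^{k+1}$. Then $\norm{g(dx)}<e^{-E}$, so $x-g(dx)$ is a cocycle of $\widehat C$ congruent to $x$ modulo $T^E$. Hence the image of $SH^k_M(D;\Lambda_{E'})$ in $SH^k_M(D;\Lambda_E)$ equals the image of $SH^k_M(D)$, and does not depend on $E'$. This holds in every degree $k$, so (A2) applied to the tower $C/T^{E_j}C$ completes the proof.
\end{proof}

\section{Examples and remarks}\label{sec:ex}

\begin{remark}
The class $[\tilde\omega]$ maps to $[\omega]$ in $H^2(M;\mathbb{R})$, which is non-zero because $M$ is closed. So $[\tilde\omega]$ never vanishes on all of $H_2(M,D)$. This is why we proved Theorem \ref{main} (2) under the weaker hypothesis $\Pi=0$, which does occur.
\end{remark}

\begin{example}
Suppose that $M$ and $D$ are connected and $\pi_1(D)\to\pi_1(M)$ is injective. A disk with boundary in $D$ can then be closed up by a disk in $D$, so $\Pi=\omega(\pi_2(M))$. Thus, for index bounded $D$, part (1) applies when $\omega$ is integral on spheres, and part (2) applies when $\omega$ vanishes on spheres. An instance of the latter is a small ellipsoid with rationally independent capacities in a standard symplectic torus.
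\end{example}

\end{document}
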